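# Three crossing counts and the intrinsic chirality of the Heawood graph, Möbius ladders and complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Heawood graph, the Möbius ladders with an odd number $n\ge5$ of rungs, and the complete graphs $K_{4k+3}$ with $k\ge1$ are intrinsically chiral. The only topology used is the calculus of diagrams and Reidemeister moves. For the Heawood graph, the idea is to count crossings modulo 4. This gives an invariant that needs no labelling, is always odd, and changes sign under reflection.

## 1. Introduction

A graph is *intrinsically chiral* if no embedded copy of it in $S^3$ is carried to itself by an orientation-reversing homeomorphism of $S^3$. The homeomorphism may permute the vertices. As in [FFN], embeddings are tame, so they have diagrams.

**Theorem.** *The following graphs are intrinsically chiral:*

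1. *the Heawood graph;*
2. *the Möbius ladder $M_n$, for every odd $n\ge5$;*
3. *the complete graph $K_{4k+3}$, for every $k\ge1$.*

This contains the main theorem of Flapan, Fletcher and Nikkuni [FFN], who prove (1), (2), and (3) for odd $k$, including $K_7$. Their separate results on Wu invariants and crossing numbers are not treated here.

### Previous proofs

Part (1) is due to [FFN]. Theirs is the only earlier proof I know, and later work on the Heawood graph quotes it [LFW, MW]. It constructs an integer invariant from a ten-entry table of coefficients attached to a chosen Hamiltonian cycle. A symmetry need not preserve that cycle. The proof therefore invokes a theorem of Nikkuni on the Arf invariants of all 12-cycles and 14-cycles to find an invariant cycle. The 12-cycle case then requires a theorem of Flapan [F1] on $M_3$.

Part (2) is due to Flapan [F1]. The elementary proof in [FFN] uses an eight-entry table and an eight-case verification. Example 4.2 of [FFN] supplies another suitable invariant, a sum of $n$ Simon invariants of $K_{3,3}$ subgraphs.

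Part (3) is due to Flapan and Weaver [FW]. The simpler proof in [FFN] covers odd $k$ and depends on the Conway–Gordon theorem on Arf invariants in $K_7$ [CG]. A general alternative for such questions combines Flapan's finite order theorem [F2] with Smith theory, as in [MW]. That method rests on substantial 3-manifold topology.

### What is new

The statements are known. The contribution is the following three arguments.

- **Heawood graph.** We give crossings the weights $0,2,1\in\mathbb Z/4$ according to the distance between the two edges. Every automorphism preserves this rule, so no invariant cycle is needed. This removes the table, both auxiliary theorems and the case division. The remark in Section 3 shows that integer weights cannot do this.
- **Möbius ladders.** One rule replaces the table and its verification: count crossings between rim edges more than a quarter-turn apart. The weights on rungs are then forced. The gain here is more modest, since the earlier proof was already elementary.
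- **Complete graphs.** We deduce all cases of (3) from a sign rule for $K_5$, without Arf invariants or finite order homeomorphisms.

Weighted crossing counts go back to Wu and Simon; see [T] and [FFN]. Lemma 1 below is the argument of [FFN], allowing coefficients modulo 4 and a sign. The sign rule for $K_5$ is due to Nikkuni and Taniyama [NT], following work of Simon [S]. The oddness of our Heawood count is a parity theorem of Inoue, Kimura, Nikkuni and Taniyama [IKNT]; the new point is that it has a fully symmetric lift modulo 4. We prove all of these ingredients.

## 2. Weighted crossing counts

We use two standard facts about diagrams of a graph with labelled vertices.

- If an orientation-preserving homeomorphism of $S^3$ carries one embedding to another, respecting labels, then the embeddings are ambient isotopic [Fi]. Their diagrams are then related by planar isotopy and Reidemeister moves [K]. These are the three usual moves, twisting two edges at a common vertex, and passing a strand over or under a vertex.
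- Any two diagrams of the same graph are related by these moves and crossing changes. This follows by putting a homotopy in general position.

Let $A$ be $\mathbb Z$ or $\mathbb Z/4$. In either ring, an odd element $x$ satisfies $x\ne-x$. Write $-e$ for the reverse of an oriented edge $e$.

A *weight* on a graph $G$ assigns an element $w(e,e')\in A$ to each pair of oriented edges, with
$$w(e,e')=w(e',e)=-w(-e,e'),$$
subject to two conditions:

**(W1)** $w(e,e')=0$ whenever $e$ and $e'$ share a vertex.

**(W2)** For each oriented edge $e$ and each vertex $v$, the sum of $w(e,e')$ over the oriented edges $e'$ leaving $v$ is zero.

Given a diagram of an embedding $f$ of $G$, orient the edges and put
$$W(f)=\sum_{\text{crossings }c}\operatorname{sign}(c)\,w(e_c,e'_c),$$
where $e_c,e'_c$ are the edges crossing at $c$. The orientations do not matter, because reversing one of two crossing edges negates both the sign and the weight.

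Call $w$ *odd* if this sum is odd for some diagram. For a homeomorphism $h$ of $S^3$, let $\deg h=1$ if $h$ preserves orientation, and $\deg h=-1$ otherwise.

**Lemma 1.** *Let $w$ be an odd weight on $G$, and let $f$ be an embedding of $G$. Suppose a homeomorphism $h$ of $S^3$ preserves $f(G)$ and induces an automorphism $\alpha$ of $G$. If there is a sign $s=\pm1$ with*
$$w(\alpha e,\alpha e')=s\,w(e,e')\quad\text{for all }e,e',$$
*then $\deg h=s$.*

*Proof.* We first check that Reidemeister moves preserve $W$. The first move and the twist at a vertex involve only crossings of weight zero, by (W1). The second move adds or removes two cancelling terms. The third preserves all terms.

When a strand of $e$ passes over or under a vertex $v$, its two positions differ by a small loop around $v$. Orient the edges at $v$ outwards. The loop crosses each of them once, all with the same sign, so the change in $W$ is zero by (W2).

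Reflection in the plane of the diagram reverses every crossing sign. Any orientation-reversing homeomorphism is this reflection followed by an orientation-preserving one. Hence
$$W(h\circ f)=(\deg h)\,W(f).$$

On the other hand, $h\circ f$ and $f$ have the same image, with labels differing by $\alpha$. Computing both counts from one diagram gives
$$W(h\circ f)=s\,W(f).$$

A crossing change alters $W$ by twice a weight. Since $W$ is odd for one diagram, it is odd for all diagrams. Thus $W(f)\ne-W(f)$, and the two equations give $\deg h=s$. ∎

In all graphs below, every vertex has degree at least three. A homeomorphism preserving an embedded copy therefore permutes the vertices and induces an automorphism. By Lemma 1 with $s=1$, **such a graph is intrinsically chiral if it has an odd weight preserved by all automorphisms.**

## 3. The Heawood graph

The Heawood graph $H$ has vertex set $\mathbb Z/14$. Its edges are $\{i,i+1\}$ for all $i$, together with the chords $c_i=\{i,i+5\}$ for even $i$.

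It is connected, cubic and bipartite. It has no 4-cycle, since the neighbours of an even vertex $i$ are $i-1,i+1,i+5$, and their six differences $\pm2,\pm4,\pm6$ are distinct modulo 14. So every cycle has length at least six.

Orient each edge from its even end to its odd end. For edges so oriented, define $w(e,e')\in\mathbb Z/4$ by
$$
w(e,e')=
\begin{cases}
0&\text{if $e$ and $e'$ share a vertex},\\
2&\text{if they are disjoint and some edge joins them},\\
1&\text{otherwise}.
\end{cases}
$$
Extend $w$ to reversed edges by changing signs.

**This is a weight.** Condition (W1) holds by definition. For (W2), fix an edge $e$. Its two ends (level 0) have four further neighbours (level 1), which have eight further neighbours (level 2). These $2+4+8=14$ vertices are distinct, since a coincidence would give a cycle of length at most five. They are therefore all the vertices of $H$, and the edges used to reach them form, with $e$, a spanning tree. Every remaining edge joins two vertices of level 2.

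The three edges $e'$ at a vertex $v$ all point towards $v$ or all point away from it. Their weights $w(e,e')$ add up to
$$0+0+0,\qquad 0+2+2,\qquad\text{or}\qquad 2+1+1,$$
according as $v$ has level 0, 1 or 2. Each sum is zero modulo 4.

**It is preserved by automorphisms.** An automorphism preserves the three cases in the definition. It also preserves or exchanges the two parts of the bipartition, so it preserves all the edge orientations or reverses them all. Either way it preserves $w$.

**It is odd.** Place the vertices in order around a circle, in general position, and draw the edges straight. Only chords cross. The chord $c_0=\{0,5\}$ crosses exactly the chords ending at $1,2,3,4$, which are $c_{-4},c_2,c_{-2},c_4$. By the symmetry $i\mapsto i+2$, there are seven crossings of type $(c_i,c_{i+2})$, seven of type $(c_i,c_{i+4})$, and no others.

The further neighbours of the ends of $c_0$ are $13,1,4,6$. Since $c_2=\{2,7\}$ and $c_4=\{4,9\}$, the first type has weight 1 and the second has weight 2. Exactly seven crossings have odd weight, so $W$ is odd for any choice of over- and under-crossings.

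This proves part (1). ∎

Thus every embedded Heawood graph, without labels, has a handedness $W\in\{1,-1\}\subset\mathbb Z/4$, and its mirror image has the opposite handedness.

**Remark (why modulo 4).** This remark is not needed for the proof. The automorphism group of $H$ is transitive on directed paths of length four, and hence also on those of length three [Tu]. Any weight preserved by all automorphisms must therefore take constant values $0,a,b$ in the three cases above. Condition (W2) becomes $2a=0$ and $a+2b=0$. Over $\mathbb Z$ the only solution is zero. Over $\mathbb Z/4$ we can take $a=2$ and $b=1$.

## 4. Möbius ladders

Let $n\ge5$ be odd. The ladder $M_n$ has vertex set $\mathbb Z/2n$, rim edges $x_i$ from $i$ to $i+1$, and rungs $y_i$ from $i$ to $i+n$. Note that $y_{i+n}=-y_i$.

Let $d(i,j)\in\{0,\dots,n\}$ denote distance around the rim. Define an integer symmetric bilinear form on formal sums of rim edges by
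$$
w(x_i,x_j)=
\begin{cases}
1&\text{if } d(i,j)>n/2,\\
0&\text{if } d(i,j)<n/2.
\end{cases}
$$
To evaluate $w$ on a rung $y_i$, replace it by $x_{i-1}-x_i$, the sum of the two oriented rim edges entering $i$.

**This is a weight.** Since $d(i,j)+d(i+n,j)=n$ and $n$ is odd, exactly one of these two distances exceeds $n/2$. Hence $w(x_i+x_{i+n},x_j)=1$ for all $i,j$, and so
$$w(y_i,x_j)+w(y_{i+n},x_j)=1-1=0.$$
By linearity, the same holds with a rung in place of $x_j$. Thus reversing a rung negates $w$, as required.

The oriented edges leaving $i$ are $x_i$, $-x_{i-1}$ and $y_i$. After the replacement they sum to zero, which gives (W2). They also lie in the span of $x_{i-1}$ and $x_i$, on which the form vanishes. This gives (W1).

**It is preserved by automorphisms.** The rim has length $2n>4$, and a cycle with exactly one rung has length $n+1>4$. Since the rungs are disjoint, every 4-cycle consists of two consecutive rungs and the two rim edges joining them. So each rung lies in two 4-cycles and each rim edge lies in one.

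Every automorphism therefore preserves the rim, a fact due to Simon [S], and acts on it by a rotation or reflection. It preserves distances between rim edges, and it preserves or reverses all their orientations. It also respects the replacement rule for rungs. Hence it preserves $w$.

**It is odd.** Draw a planar ladder with sides $1,\dots,n$ and $n+1,\dots,2n$, bent around an annulus. Close it with the two remaining edges $x_0$ and $x_n$, which cross once. This is the only crossing, and $w(x_0,x_n)=1$.

This proves part (2). ∎

## 5. Complete graphs

**Lemma 2** (Nikkuni–Taniyama). *If a homeomorphism $h$ of $S^3$ preserves an embedded $K_5$ and induces the permutation $\alpha$ of its vertices, then $\deg h=\operatorname{sgn}\alpha$.*

*Proof.* Number the vertices $1,\dots,5$. For disjoint oriented edges $ab$ and $cd$, let $t$ be the remaining vertex and put
$$w(ab,cd)=\operatorname{sgn}(a,b,c,d,t)\in\mathbb Z,$$
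the sign of this ordering of $1,\dots,5$. Give all other pairs weight zero.

Exchanging the two edges is an even permutation, and reversing one is an odd permutation. Condition (W1) holds by definition, and (W2) reduces to $w(ab,cd)+w(ab,ct)=0$. So $w$ is a weight.

It is odd, because a convex pentagon with its diagonals has five crossings, each of weight $\pm1$. Finally, $\alpha$ multiplies $w$ by $\operatorname{sgn}\alpha$. Now apply Lemma 1. ∎

*Proof of part (3).* Suppose an orientation-reversing homeomorphism $h$ preserves an embedded $K_{4k+3}$, where $k\ge1$. As in [FFN], replace $h$ by an odd power, so that the induced vertex permutation $\alpha$ has order $2^r$.

Suppose $r\le1$. Then $\alpha$ is a product of disjoint transpositions, and it fixes a vertex because $4k+3$ is odd. If there are at least two transpositions, take two exchanged pairs and one fixed vertex. Otherwise at least $4k+1\ge5$ vertices are fixed, and we take five of them. In either case $h$ preserves a $K_5$ and permutes its vertices evenly. Since $\deg h=-1$, this contradicts Lemma 2.

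Suppose $r\ge2$. Then $g=h^{2^{r-1}}$ preserves orientation and induces a permutation of order two. The vertices it moves are exactly those in cycles of $\alpha$ of length $2^r$, so their number is divisible by four. Hence $g$ fixes at least three vertices. Three fixed vertices and one exchanged pair span a $K_5$ on which $g$ induces a transposition. Since $\deg g=1$, this again contradicts Lemma 2. ∎
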